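\documentclass{revtex4}
\usepackage{amsmath}
\usepackage{amssymb}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\dist}{\operatorname{dist}}

\begin{document}

\title{Observables, unobservables and states in the non-associative quantum theory of magnetic charge}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The observability of non-associative operators is studied for a particle moving in an arbitrary distribution of magnetic charge. It is proved that all third moments can be real, or a pure state can exist, only if the algebra is associative. For point monopoles it is proved that Dirac's condition follows from the existence of a single state with non-negative variances. For a uniform density (the $R$-flux algebra) no such state exists. For smooth rapidly decreasing densities, states are constructed which separate the elements of the algebra. For positive densities with controlled derivatives an exact criterion is found: states exist if and only if the integrals of the density along rays are bounded. A lower bound on the kinetic energy is obtained which does not decrease with the distance from the magnetic charge.
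\end{abstract}

\maketitle

\section{Introduction}

Whether a non-associative quantity can be measured is an old question \cite{JNW}. In Refs.~\cite{Grossman,Jackiw} it was found that the translations of a charged particle in a monopole field associate only under Dirac's condition, so this condition follows if associativity is postulated. In Refs.~\cite{MSS1,BL} a non-associative star product was constructed for the $R$-flux background of string theory, or equivalently for a uniform density of magnetic charge. General smooth densities are treated in Ref.~\cite{BMS}, and a review is given in Ref.~\cite{Szabo}.

In Ref.~\cite{Dzh} Dzhunushaliev argued that non-associative operators are unobservable and that observables must lie in an associative subalgebra. His reason is that the usual proofs of reality rearrange brackets. This shows that the proofs fail, but not that their conclusions do. Indeed, in Ref.~\cite{MSS2} real mean values and eigenvalues were obtained for the $R$-flux algebra. There and in Ref.~\cite{SS}, positivity is achieved by passing to an associative algebra of multiplication operators. In Ref.~\cite{BBBS1} states are instead defined as positive functionals on the non-associative algebra itself. The existence of sufficiently many such functionals is left open there and is assumed. Physical predictions are derived from such functionals in Refs.~\cite{BBB,small}. In Ref.~\cite{BBBS2} it is shown that formal Weyl star products with a non-zero monopole density are not power-associative.

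In this paper we address both the observability and the existence question for the algebra of square-integrable phase-space functions. We find three regimes.
\begin{itemize}
\item For point charges obeying Dirac's condition we have ordinary quantum mechanics. Among all charge distributions this is the only case with real third moments, and the only case with a pure state (Theorems~\ref{t:moments} and \ref{t:dirac}). This turns the claim of Ref.~\cite{Dzh} into a theorem.
\item If one point charge violates Dirac's condition, or if the density is uniform or decreases too slowly, there are no states at all. Every Wigner function gives some Hermitian element a negative variance (Theorems~\ref{t:dirac}--\ref{t:bessel}).
\item For smooth densities which decrease fast enough there are many states, although the algebra is non-associative. The threshold for the decrease is found exactly (Theorem~\ref{t:exist}). These states have a zero-point energy of a new kind (Theorem~\ref{t:energy}).
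\end{itemize}

\section{The monopole algebra}

We put $\hbar=1$ and absorb the electric charge into the magnetic field $B$. We assume only that $B$ is locally integrable on $\R^3$ and that $\mu=\operatorname{div}B$ is a locally finite signed measure. We call $\mu$ a \emph{Dirac distribution} if it is a locally finite sum of point charges belonging to $2\pi\Z$; the case $\mu=0$ is included.

Let $\Phi(x,y,z)$ be the flux of $B$ through the oriented triangle $xyz$. Let $Q(x_0,x_1,x_2,x_3)$ be the charge in the tetrahedron with these vertices, multiplied by the sign of $\det(x_1-x_0,x_2-x_0,x_3-x_0)$. Both functions are totally antisymmetric. Gauss' law
\begin{equation}
Q(x_0,x_1,x_2,x_3)=\Phi(x_1,x_2,x_3)-\Phi(x_0,x_2,x_3)+\Phi(x_0,x_1,x_3)-\Phi(x_0,x_1,x_2)
\label{gauss}
\end{equation}
holds for almost every (a.e.) quadruple. For non-smooth $B$ it follows by mollification.

Let $\Omega\subset\R^3$ be open and convex; the main case is $\Omega=\R^3$. The algebra $\mathcal A(\Omega)$ is $L^2(\Omega\times\Omega)$ with
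\begin{equation}
(F\star G)(x,y)=\int F(x,z)\,G(z,y)\,e^{i\Phi(z,x,y)}\,dz,\qquad F^*(x,y)=\overline{F(y,x)} .
\label{star}
\end{equation}
We have $\|F\star G\|_2\le\|F\|_2\|G\|_2$ and $(F\star G)^*=G^*\star F^*$. Every $\mathcal A(\Omega)$ is a subalgebra of $\mathcal A(\R^3)$. A phase-space function $f(q,p)$ corresponds to the kernel
$F(x,y)=(2\pi)^{-3}\int f\left(\frac{x+y}2,p\right)e^{ip\cdot(x-y)}dp$.
In these terms \eqref{star} is the magnetic Weyl product \cite{KO,BMS}; similar twisted kernels appear in Ref.~\cite{BHM}. For $B=Hx/3$ with constant $H$ it is the product of Refs.~\cite{MSS1,BL,MSS2}, with position and momentum interchanged in the $R$-flux interpretation.

By \eqref{gauss}, the associator $(G_1\star G_2)\star G_3-G_1\star(G_2\star G_3)$ has the kernel
\begin{equation}
\int G_1(x_0,x_1)G_2(x_1,x_2)G_3(x_2,x_3)\,
e^{-i\Phi(x_0,x_1,x_2)-i\Phi(x_0,x_2,x_3)}
\left(1-e^{-iQ(x_0,x_1,x_2,x_3)}\right)dx_1dx_2 .
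\label{assoc}
\end{equation}
If $\mu$ is a Dirac distribution in $\Omega$, then $e^{iQ}=1$. For a.e.\ $o\in\Omega$ the map $F\mapsto F(x,y)e^{-i\Phi(o,x,y)}$ is then a $*$-isomorphism onto the Hilbert--Schmidt operators on $L^2(\Omega)$. This is the usual quantum mechanics \cite{Jackiw}.

We now show that the tetrahedra over one fixed triangle already determine $\mu$. Call a triple $x_1,x_2,x_3\in\Omega$ \emph{admissible} if it spans a plane of $|\mu|$-measure zero. A fixed point lies in the plane of a null set of triples, so by Fubini's theorem a.e.\ triple is admissible. Fix such a triple and write $Q(z)=Q(z,x_1,x_2,x_3)$.

Choose $x_4\in\Omega$ off the plane, and let $\ell_1,\dots,\ell_4$ be the barycentric coordinates defined by $x_1,\dots,x_4$. The functions $u_j=\ell_j/\ell_4$, $j=1,2,3$, are coordinates on the half-space $\ell_4>0$. For $y,z$ in this half-space write $y=tz+\sum t_jx_j$ with $t+\sum t_j=1$. Then
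\[
t=\ell_4(y)/\ell_4(z)>0,\qquad t_j=\ell_4(y)\left[u_j(y)-u_j(z)\right].
\]
So the tetrahedron with apex $z$, without its base, is the octant $\{u_j\ge u_j(z),\ j=1,2,3\}$. For a box $\Pi=\{a_j\le u_j<b_j\}$ with closure in $\Omega\cap\{\ell_4>0\}$, inclusion and exclusion give
\begin{equation}
\mu(\Pi)=\pm\sum_v(-1)^{n(v)}Q(v),
\label{box}
\end{equation}
where $v$ runs over the eight vertices and $n(v)$ counts the coordinates equal to $b_j$. The same holds on the other side of the plane.

Suppose that, for some constants $c$ and $\varepsilon\ge0$,
\begin{equation}
\dist\left(Q(z)-c,\,2\pi\Z\right)\le\varepsilon\quad\text{for a.e. }z\in\Omega .
\label{osc}
\end{equation}
The constant $c$ cancels in \eqref{box}, so $\dist(\mu(\Pi),2\pi\Z)\le8\varepsilon$ for a.e.\ box. Shrinking the boxes to a point, we get the same bound for every point charge. If $\varepsilon=0$, the point charges lie in $2\pi\Z$ and are therefore locally finite in number. The non-atomic part of $\mu$ then also takes values in $2\pi\Z$ on a.e.\ box. Its total variation is less than $2\pi$ in a neighbourhood of any point, so it vanishes. We have proved:

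\begin{lemma}\label{l:box}
If \eqref{osc} holds for one admissible triple, then every point charge in $\Omega$ lies within $8\varepsilon$ of $2\pi\Z$. If $\varepsilon=0$, then $\mu$ is a Dirac distribution in $\Omega$.
\end{lemma}

\section{Unobservables in the monopole algebra}

An \emph{expectation functional} is a non-zero continuous linear functional $\omega$ on $\mathcal A(\Omega)$ with $\omega(F^*)=\overline{\omega(F)}$. It has the form
\begin{equation}
\omega(F)=\iint\rho(x,y)F(x,y)\,dx\,dy,\qquad \rho=\rho^*\in L^2(\Omega\times\Omega).
\end{equation}
In other words, it is given by a real square-integrable Wigner function. Suppose that a Hermitian $F$ is measured, and that the expectations of its powers are the moments of the outcome. Then the following is necessary.
\begin{itemize}
\item The variance is non-negative:
\begin{equation}
\omega(F\star F)\ge\omega(F)^2 .
\label{m2}
\end{equation}
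\item The third moment is real. Equivalently,
\begin{equation}
\omega\left((F\star F)\star F\right)=\omega\left(F\star(F\star F)\right).
\label{m3}
\end{equation}
\item One may try to avoid \eqref{m3} by forming powers with $F\circ G=\frac12(F\star G+G\star F)$. Then the two possible fourth moments must agree:
\begin{equation}
\omega\left((F\circ F)\circ(F\circ F)\right)=\omega\left(F\circ(F\circ(F\circ F))\right).
\label{m4}
\end{equation}
\end{itemize}
Here we show that each of the last two conditions forces associativity. No positivity is used.

Take disjoint cubes $E_0,\dots,E_4\subset\Omega$. Let $G_j$ be the indicator function of $E_{j-1}\times E_j$, and put $F=\sum_j(t_jG_j+\bar t_jG_j^*)$ with $t_j\in\mathbb C$. A product of $G_j$'s vanishes, however it is bracketed, unless the indices are consecutive and increasing.

Assume that \eqref{m3} holds for all Hermitian $F$. The coefficient of $t_1t_2t_3$ shows that $\omega$ annihilates the associator \eqref{assoc}. Since the cubes are arbitrary, Lebesgue's differentiation theorem gives
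\[
\rho(x_0,x_3)\left(1-e^{-iQ(x_0,x_1,x_2,x_3)}\right)=0\quad\text{a.e.}
\]

Assume instead \eqref{m4}. The coefficient of $t_1t_2t_3t_4$ equates the expectation of $(G_1\star G_2)\star(G_3\star G_4)$ to the mean of the expectations of the other four bracketings. Thus, for a.e.\ $(x_0,\dots,x_4)$ with $\rho(x_0,x_4)\ne0$, one phase factor is the mean of four others. All have modulus one, so all five coincide. The phase factors of $((G_1\star G_2)\star G_3)\star G_4$ and $(G_1\star(G_2\star G_3))\star G_4$ differ by $e^{iQ(x_0,x_1,x_2,x_3)}$, which therefore equals one.

In both cases the variables $x_1,x_2$ are unrestricted. By Fubini's theorem and antisymmetry, some admissible triple satisfies \eqref{osc} with $\varepsilon=0$, and Lemma~\ref{l:box} applies. Finally, a continuous polynomial on a Hilbert space which vanishes on an open set vanishes identically. We arrive at the following result.

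\begin{theorem}\label{t:moments}
The following are equivalent:
(a) $\mu$ is a Dirac distribution in $\Omega$;
(b) $\mathcal A(\Omega)$ is associative;
(c) some expectation functional satisfies \eqref{m3} for all Hermitian $F$;
(d) some expectation functional satisfies \eqref{m4} for all Hermitian $F$.
Otherwise, for each $\omega$, the elements satisfying \eqref{m3} or \eqref{m4} form a closed nowhere dense subset of the Hermitian elements.
\end{theorem}

Thus the subalgebra $\mathcal A(\Omega)$ consists of observables exactly when it is associative. The closest earlier statement is the failure of power-associativity for formal series \cite{BBBS2}. Here the failure is detected by every single functional, for every non-Dirac measure $\mu$.

\section{States in the monopole algebra}

We now keep only the weakest requirement. A \emph{state} is an expectation functional which satisfies \eqref{m2} for all Hermitian $F$. If a unit is adjoined, every normalized positive functional in the sense of Ref.~\cite{BBBS1} satisfies \eqref{m2}, by the Cauchy--Schwarz inequality. A state is \emph{pure} if $\|\rho\|_2=1$. In ordinary quantum mechanics this is the condition $\Tr\rho^2=1$.

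For a.e.\ $z\in\Omega$ define a Hilbert--Schmidt operator on $L^2(\Omega)$ by the kernel
\begin{equation}
\rho_z(x,y)=\rho(x,y)\,e^{i\Phi(z,x,y)} .
\end{equation}
Then $\|\rho_z\|_2=\|\rho\|_2$ and
\begin{equation}
\omega(G^*\star G)=\int\left\langle G(z,\cdot),\rho_z\,G(z,\cdot)\right\rangle dz .
\label{square}
\end{equation}
Let us show that for a state these operators are density matrices.

Adding \eqref{m2} for $F=G+G^*$ and $F=i(G-G^*)$, we get $\omega(G^*\star G)+\omega(G\star G^*)\ge0$. Take $G(z,y)=u_k(z)v(y)$, where $u_k(z)=e^{ik\cdot z}u(z)$ and $u,v\in L^2(\Omega)$. By \eqref{square},
\[
\int|u(z)|^2\langle v,\rho_zv\rangle\,dz+\int|v(z)|^2\langle\bar u_k,\rho_z\bar u_k\rangle\,dz\ge0 .
\]
As $k\to\infty$, $\bar u_k$ tends weakly to zero. Each $\rho_z$ is compact, so the second integral tends to zero by dominated convergence. Letting $v$ run over a countable dense set, we find $\rho_z\ge0$ for a.e.\ $z$.

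Next take finitely many disjoint dyadic cubes $C\subset\Omega$, and the Hermitian element
\[
F(x,y)=\sum_C|C|^{-1}1_C(x)1_C(y)\,\overline{\operatorname{sgn}\rho(x,y)} .
\]
Its mean value is $t=\sum_C|C|^{-1}\iint_{C\times C}|\rho|$. Since $|F\star F|\le\sum_C|C|^{-1}1_C(x)1_C(y)$, we have $\omega(F\star F)\le t$. So \eqref{m2} gives $t\le1$. Hence $\Tr(P\rho_z)\le1$, where $P$ projects onto the span of the functions $1_C$. Such projections increase strongly to the identity, and we obtain:

\begin{lemma}\label{l:density}
For every state and a.e.\ $z\in\Omega$ we have $\rho_z\ge0$ and $\Tr\rho_z\le1$.
\end{lemma}

One kernel must therefore be positive for a whole family of magnetic fields. This resembles the problem of Wigner functions which are admissible for several values of $\hbar$ \cite{Narcowich,DP}. We compare the different $z$ by means of Bargmann's triple product \cite{Bargmann}. Its phase is, by \eqref{gauss},
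\begin{equation}
\theta=\arg\left[\rho_z(x_1,x_2)\rho_z(x_2,x_3)\rho_z(x_3,x_1)\right]
=c(x_1,x_2,x_3)-Q(z,x_1,x_2,x_3)\pmod{2\pi},
\label{theta}
\end{equation}
where $c$ does not depend on $z$.

By Lemma~\ref{l:density} and the spectral theorem, $\rho_z(x,y)=\langle\Psi_z(x),\Psi_z(y)\rangle$ with $\Psi_z\in L^2(\Omega;\ell^2)$. For any $\delta>0$, countably many balls $\{|\Psi-v|<\delta|v|\}$ cover $\ell^2\setminus\{0\}$. So every set of positive measure on which $\Psi_z\neq0$ has a subset of positive measure on which $\Psi_z$ is constant up to a relative error $\delta$. Apply this for one value of $z$. Given $0<\eta<1/3$, we get a set $E$ of positive measure and a number $m>0$ with
\[
(1-\eta)m\le|\rho(x,y)|\le m\quad\text{a.e. on }E\times E .
\]
For any other $z$ allowed by Lemma~\ref{l:density}, we have $|\Psi_z|^2\le m$ a.e.\ on $E$. Otherwise the same covering argument would give $|\rho|>m$ on a subset of $E\times E$ of positive measure.

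Consequently, for a.e.\ triple in $E$, the unit vectors $\Psi_z(x_j)/|\Psi_z(x_j)|$ have overlaps of modulus $r_{jk}\ge1-\eta$. Their Gram determinant is non-negative:
\[
1-r_{12}^2-r_{23}^2-r_{31}^2+2r_{12}r_{23}r_{31}\cos\theta\ge0 .
\]
This gives $\cos\theta\ge1-3\eta$. Since $1-\cos\theta\ge2\theta^2/\pi^2$ for $|\theta|\le\pi$, we get $|\theta|\le4\sqrt\eta$. With \eqref{theta} and Fubini's theorem this proves:

\begin{lemma}\label{l:three}
If a state exists, then for every $\varepsilon>0$ the triples satisfying \eqref{osc} have positive measure.
\end{lemma}

By Lemma~\ref{l:box}, every point charge then lies in $2\pi\Z$. If the state is pure, $\Tr\rho_z\le1=\Tr\rho_z^2$ shows that $\rho_z$ is a projection of rank one. Then $\theta=0$ for a.e.\ $z$ and a.e.\ triple in the set $\{x:\int|\rho(x,y)|^2dy>0\}$, so \eqref{osc} holds with $\varepsilon=0$. Conversely, for a Dirac distribution every normalized wave function gives a pure state. Hence:

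\begin{theorem}\label{t:dirac}
For an arbitrary $\mu$, the algebra $\mathcal A(\Omega)$ has a pure state if and only if it is associative. If it has any state, then every point charge in $\Omega$ belongs to $2\pi\Z$. In particular, for a system of point monopoles a state exists if and only if Dirac's condition holds.
\end{theorem}

In contrast with Refs.~\cite{Grossman,Jackiw}, associativity is not assumed in this derivation of Dirac's condition.

Now let $\Omega=\R^3$, and let $B$ be smooth, with $H=\operatorname{div}B$. Put $N=(x_2-x_1)\times(x_3-x_1)$. Then
\begin{equation}
Q(z,x_1,x_2,x_3)=(x_1-z)\cdot N\int_\Delta H(t_0z+t_1x_1+t_2x_2+t_3x_3)\,dt,
\label{Qint}
\end{equation}
where $\Delta$ is the standard simplex, of volume $1/6$. This function is continuous in $z$. If it is unbounded, it takes every value modulo $2\pi$, and \eqref{osc} fails for $\varepsilon<\pi$. By Lemma~\ref{l:three}, there is no state if $Q(z)$ is unbounded for a.e.\ triple. We give two classes of densities for which this happens.

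If $H$ is a non-zero polynomial, then $Q(z)$ is a polynomial. It is not constant, by \eqref{box}, so it is unbounded.

Next suppose that $H>0$ and $|\nabla H|\le CH$. Then
\begin{equation}
e^{-C|u|}H(x)\le H(x+u)\le e^{C|u|}H(x).
\label{harnack}
\end{equation}
Define the \emph{column density}
\[
\sigma(n)=\int_0^\infty H(sn)\,ds,\qquad|n|=1 .
\]
For $z=Ln$, Eqs.~\eqref{Qint} and \eqref{harnack} give
\[
|Q(Ln)|\ge\kappa\,\frac{|(x_1-Ln)\cdot N|}{2L}\int_0^L\left(1-\frac sL\right)^2H(sn)\,ds,
\qquad\kappa=e^{-C\max_j|x_j|}.
\]
By monotone convergence, $\sup_z|Q(z)|\ge\frac12\kappa|n\cdot N|\sigma(n)$ whenever $n\cdot N\ne0$. If $\sup_n\sigma(n)=\infty$, choose $n_k\to n_\infty$ with $\sigma(n_k)\to\infty$. Almost every triple has $n_\infty\cdot N\neq0$, and then $Q(z)$ is unbounded. Thus:

\begin{theorem}\label{t:nogo}
Let $B$ be smooth. The algebra $\mathcal A(\R^3)$ has no state if $H$ is a non-zero polynomial, in particular a non-zero constant. It also has no state if $H>0$, $|\nabla H|\le CH$ and $\sup_n\sigma(n)=\infty$.
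\end{theorem}

The Wigner functions of Ref.~\cite{MSS2} are square-integrable. Each of them therefore violates \eqref{m2} for some Hermitian $F$, so the change of product made in Refs.~\cite{MSS2,SS} cannot be avoided.

One may ask whether more singular functionals would help in the uniform case. Let $B=2\lambda x$, so that $H=6\lambda\ne0$. Consider finite sums of elements $fU_a$, where $f$ is bounded and continuous and $U_a$ is the magnetic translation with phase-space function $e^{ia\cdot p}$. For them \eqref{star} becomes
\[
fU_a\star gU_b=f(x)g(x+a)\,e^{-i\lambda x\cdot(a\times b)}U_{a+b},\qquad
(fU_a)^*=\bar f(x-a)U_{-a}.
\]
Let $\omega$ be any linear functional with $\omega(1)=1$ and $\omega(G^*\star G)\ge0$ for all $G$. No continuity is assumed. Take $a_0=0$ and pairwise non-parallel non-zero vectors $a_1,\dots,a_J$. For $b\in\R^3$ put $G_j=e^{-i\lambda x\cdot(b\times a_j)}U_{b+a_j}$. Direct multiplication gives
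\[
G_j^*\star G_k=e^{-i\lambda b\cdot(a_j\times a_k)}\;e^{i\lambda x\cdot(a_j\times a_k)}U_{a_k-a_j}.
\]
The matrix $\omega(G_j^*\star G_k)$ is positive semidefinite for every $b$. Average it over $b$ in a ball whose radius tends to infinity. The entries with $j\neq k$ and $j,k\ge1$ tend to zero. The diagonal entries equal $1$, and the entries $(0,k)$ equal $\omega(U_{a_k})$. Positivity of the limit matrix is the following inequality.

\begin{theorem}\label{t:bessel}
For a non-zero uniform density, every normalized positive functional on the algebra of magnetic translations satisfies
\[
\sum_{k=1}^J|\omega(U_{a_k})|^2\le1
\]
for all pairwise non-parallel non-zero vectors $a_k$.
\end{theorem}

Hence $\omega(U_a)=0$ outside countably many lines. Moreover, $t\mapsto\omega(U_{tn})$ is continuous at $t=0$ for at most one axis $n$. A characteristic function is continuous, so at most one component of the momentum can have a probability distribution.

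\section{Observables with a mean value and a variance}

We now show that non-associativity by itself does not exclude states. Let $B$ be smooth, and suppose that for every ball $D'$
\begin{equation}
\sup_{u\in D',\ |n|=1}\ \int_0^\infty|\partial^\alpha H(u+sn)|\,ds<\infty,\qquad|\alpha|\le6 .
\label{decay}
\end{equation}
The density $H$ may change sign. By \eqref{gauss}, for any point $o$,
\begin{equation}
\Phi(z,x,y)=\Phi(o,x,y)-Q(z,o,x,y)+\Phi(z,o,y)-\Phi(z,o,x).
\label{gauge}
\end{equation}
The last two terms conjugate $\rho_z$ by a unitary operator and do not affect positivity. We take $o=0$ and look for one positive kernel which dominates all the kernels
\[
q_z(x,y)=Q(z,0,x,y)=-z\cdot(x\times y)\int_\Delta H(t_0z+t_2x+t_3y)\,dt .
\]

Let $D$ be any ball centred at the origin, and let $D'$ be the concentric ball of twice the radius. For $x,y\in D'$ the argument of $H$ has the form $u+t_0(z-u)$ with $u\in D'$. So every derivative of $q_z$ of order at most six on $D'\times D'$ is bounded by a constant times
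\[
|z|\sum_{|\alpha|\le6}\ \sup_{u\in D'}\int_0^1\left|\partial^\alpha H\left(u+t(z-u)\right)\right|dt .
\]
For large $z$ we have $|z|\le2|z-u|$, and this expression is bounded by \eqref{decay}. For $z$ in a bounded set it is bounded by continuity. Thus $q_z$ is bounded in $C^6(D'\times D')$ uniformly in $z$.

Choose $\chi\in C_c^\infty(D')$ equal to $1$ on $D$. On a cube containing $D'$, expand
\[
\chi(x)\chi(y)q_z(x,y)=\sum_{k,l}c_{kl}(z)\,e^{-ik\cdot x+il\cdot y}.
\]
Put $m_k=(1+|k|^2)^{-3}$. By Parseval's identity there is a constant $M$, independent of $z$, with
\[
\sum_{k,l}\frac{|c_{kl}(z)|^2}{m_km_l}\le M^2 .
\]
Define the real even function
\[
K(x)=M\sum_km_ke^{-ik\cdot x}.
\]
It is of class $C^2$, because $\sum_k|k|^2m_k<\infty$. For points $x_j\in D$ and complex numbers $\xi_j$, put $\hat\xi_k=\sum_j\xi_je^{ik\cdot x_j}$. The Cauchy--Schwarz inequality gives
\[
\Bigl|\sum_{j,j'}\bar\xi_j\xi_{j'}\,q_z(x_j,x_{j'})\Bigr|
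=\Bigl|\sum_{k,l}c_{kl}\,\overline{\hat\xi_k}\,\hat\xi_l\Bigr|
\le M\sum_km_k|\hat\xi_k|^2
=\sum_{j,j'}\bar\xi_j\xi_{j'}K(x_j-x_{j'}).
\]
Since $q_z$ is real and antisymmetric, $K(x-y)-iq_z(x,y)$ is a positive semidefinite kernel on $D$ for every $z$. By Schur's theorem, pointwise products of such kernels are positive semidefinite. Hence so is the pointwise exponential, as in Schoenberg's classical argument \cite{Schoenberg}.

For $\psi\in C_c^\infty(D)$ with $\|\psi\|_2=1$, put
\begin{equation}
\rho(x,y)=\overline{\psi(x)}\,\psi(y)\,\exp\left[K(x-y)-K(0)-i\Phi(0,x,y)\right].
\label{rho}
\end{equation}
By \eqref{gauge}, $\rho_z$ is a continuous positive semidefinite kernel for every $z$. Also $\rho_z(z,y)=\rho(z,y)$ and $\rho_z(z,z)=|\psi(z)|^2$. The Cauchy--Schwarz inequality for this kernel reads
\[
\Bigl|\int\rho(z,y)F(z,y)\,dy\Bigr|\le|\psi(z)|\left\langle F(z,\cdot),\rho_zF(z,\cdot)\right\rangle^{1/2}.
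\]
Integrating over $z$ and using \eqref{square}, we get
\begin{equation}
|\omega(F)|^2\le\omega(F^*\star F)\quad\text{for all }F\in\mathcal A(\R^3).
\label{positive}
\end{equation}
So $\omega$ is a state. With $\omega(1)=1$ it is a positive functional in the full sense of Ref.~\cite{BBBS1}.

Suppose that $\omega(F)=0$ for all the states \eqref{rho}. Then the operator on $L^2(D)$ with kernel $F(x,y)e^{K(x-y)-i\Phi(0,x,y)}$ has zero quadratic form. So $F=0$ on $D\times D$ for every $D$, and $F=0$. The position density of \eqref{rho} is $|\psi|^2$, and replacing $\psi$ by $e^{ik\cdot x}\psi$ shifts the mean momentum by $k$. Every point of phase space therefore occurs as a mean value, as Ref.~\cite{BBBS1} requires.

Finally, let $H>0$ satisfy $|\partial^\alpha H|\le CH$ for $|\alpha|\le6$. By \eqref{harnack}, condition \eqref{decay} then follows from $\sup_n\sigma(n)<\infty$. Together with Theorem~\ref{t:nogo}, this gives the main existence result.

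\begin{theorem}\label{t:exist}
Let $B$ be smooth. If \eqref{decay} holds, for example if $H$ is a Schwartz function, then $\mathcal A(\R^3)$ has states satisfying \eqref{positive}. They separate its elements and realize all mean values of position and momentum. If $H>0$ and $|\partial^\alpha H|\le CH$ for $|\alpha|\le6$, then $\mathcal A(\R^3)$ has a state if and only if
\[
\sup_{|n|=1}\int_0^\infty H(sn)\,ds<\infty .
\]
\end{theorem}

For example, the density $H=(1+|x|^2)^{-s/2}$ admits states exactly when $s>1$. The total charge need not be finite. If $\Omega$ is bounded, only bounded $z$ occur, and the construction gives states on $\mathcal A(\Omega)$ for every smooth $B$. The obstruction in Theorem~\ref{t:nogo} thus comes from large distances.

\section{Kinetic energy in the monopole algebra}

By Theorem~\ref{t:dirac}, none of the states of the previous section is pure unless $H=0$. We now show that this loss of coherence costs energy.

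Let $B$ be smooth and $H\ge0$. Consider any state on $\mathcal A(\R^3)$ whose kernel is of class $C^2$ and whose position density $w(x)=\rho(x,x)$ has integral one. Write
\[
\partial_{x_j}\partial_{y_k}\rho(x,y)\big|_{y=x}=S_{jk}(x)+\tfrac i2\epsilon_{jkl}V_l(x),
\]
with $S$ real symmetric and $V$ real. The mean square of the kinetic momentum is $\langle p^2\rangle=\int\Tr S\,dx$. For a compactly supported kernel, integration by parts shows that this is the second moment of the Wigner function.

By Lemma~\ref{l:density} and continuity, every $\rho_z$ is a positive semidefinite kernel. Fix $x$ and use \eqref{gauge} with $o=x$. It follows that
\[
\rho(x+a,x+b)\exp\left[i\Phi(x,x+a,x+b)-iQ(z,x,x+a,x+b)\right]
\]
is positive semidefinite in $(a,b)$. By \eqref{Qint}, its phase equals $\frac12B_z(x)\cdot(a\times b)$ up to terms of third order, where
\[
B_z(x)=B(x)+(z-x)\int_0^1(1-t)^2H\left(x+t(z-x)\right)dt .
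\]
The matrix of mixed derivatives at $a=b=0$ must be positive semidefinite. It equals $S_{jk}+\frac i2\epsilon_{jkl}(V+wB_z)_l$. Test it on $e_1\pm ie_2$, where $e_1,e_2$ are orthonormal and perpendicular to $V+wB_z$. Since $S\ge0$, we obtain $\Tr S\ge|V+wB_z|$.

Now add these inequalities for $z_\pm=x\pm Ln$. The triangle inequality eliminates $V$:
\[
2\Tr S\ge w\,|B_{z_+}-B_{z_-}|=w\int_{-L}^L\left(1-\frac{|s|}L\right)^2H(x+sn)\,ds .
\]
Let $L\to\infty$. For a radial density, take the line through $x$ and the centre. The result is:

\begin{theorem}\label{t:energy}
Let $B$ be smooth and $H\ge0$. Every normalized state on $\mathcal A(\R^3)$ with a $C^2$ kernel satisfies
\[
\langle p^2\rangle\ge\frac12\int w(x)\,\sup_{|n|=1}\int_{-\infty}^\infty H(x+sn)\,ds\;dx .
\]
If $H$ is radial, then $\langle p^2\rangle\ge\int_0^\infty H(r)\,dr$, wherever the particle is located.
\end{theorem}

The order of this bound is correct. Let $H=gR^{-3}h(|x|/R)$, with a fixed smooth compactly supported profile $h\ge0$, $h\neq0$, and let $B$ be the radial field. The theorem gives $\langle p^2\rangle\ge gR^{-2}\int_0^\infty h$. For $R=1$ we have $\Phi(0,x,y)=0$, and $M$ can be taken proportional to $g$. The state \eqref{rho} then has
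\[
\langle p^2\rangle=\|\nabla\psi\|_2^2-\nabla^2K(0)\le C(1+g).
\]
By scaling, for $g\ge1$ the infimum of $\langle p^2\rangle$ lies between two positive constant multiples of $g/R^2$.

The momentum uncertainty relations of Ref.~\cite{BBBS1} contain only the mean field $\langle B\rangle$, which tends to zero far from the charge. The bound of Theorem~\ref{t:energy} does not. Positivity on the whole algebra makes a smeared monopole noticeable at every distance.

\section{Outlook}

We have shown that in the monopole algebra real third moments and pure states are each equivalent to associativity. Mean values and variances need less. For point monopoles they still require Dirac's condition, while for the positive densities of Theorem~\ref{t:exist} they require exactly a bounded column density. The claim of Ref.~\cite{Dzh} is therefore true in this theory for the full statistics of a generic element, but it can fail for the first two moments.

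Our results concern the product \eqref{star} and not arbitrary non-associative algebras. The non-existence theorems use elements which are not polynomials in the momenta. They do not contradict calculations within the polynomial algebra \cite{BBB,small}, but they show when no state on the full algebra can underlie such calculations. We have not found an exact criterion for all sign-changing densities, or for charges spread on curves and surfaces. For these, Lemma~\ref{l:three} gives a necessary condition. It also remains open whether the states \eqref{rho} admit a time evolution which preserves their positivity.

\end{document}
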